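\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\arr}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xo}{\alb^\omega}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\til}{\mathcal{T}}
\newcommand{\lims}{\mathcal{J}_G}
\newcommand{\limg}{\mathcal{X}_G}
\newcommand{\bim}{\mathfrak{B}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

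\title{Tiles and the dimension of limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
V.~Nekrashevych proved that the covering dimension of the limit space of a contracting self-similar group can be read from its contracting simplicial models, from partitions of the levels of the tree, from its groupoid of germs, and from its orbital graphs. We give a short proof of this theorem. All upper bounds on the dimension come from one estimate for a single tile, and all constructions come from one invariant cover. The same method shows that an infinite finitely generated faithful contracting group has one-dimensional limit space exactly when it is the faithful quotient of a contracting virtually free group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism $g$ of the tree $\xs$ of words over a finite alphabet induces an automorphism $g|_v$ of the subtree growing from each word $v$. A group $G$ of automorphisms is \emph{self-similar} if it contains all these \emph{sections} of its elements. It is \emph{contracting} if one finite set contains all sufficiently deep sections of every element. A contracting group has a compact \emph{limit space} $\lims$, which is the quotient of a locally compact space $\limg$ by a proper action of $G$. Julia sets of post-critically finite rational functions arise in this way, see~\cite{nek:book}.

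Nekrashevych showed in~\cite{nek:dimension} that $\dim\lims$ is the least dimension of a contracting simplicial model of $G$, that it is the dynamical asymptotic dimension~\cite{GWY} of the groupoid of germs, and that it is determined by partitions of the levels of $\xs$. For finitely generated self-replicating groups, he showed that it is also the asymptotic dimension of every orbital graph. The statement about models appeared first in~\cite{nek:dyngroups}, and is used in the recent paper~\cite{nek:polytopal}. Related results are the theorem of Buyalo and Lebedeva~\cite{BL} on hyperbolic groups, and the bound of Deeley and Strung~\cite{DS} for groupoids of Smale spaces.

In~\cite{nek:dimension} each characterization has its own proof. The one for models relies on a metric on $\limg$ and on the theorem of~\cite{nek:models} that $\limg$ is the inverse limit of the iterates of any contracting model. The one for orbital graphs uses spaces of two-sided sequences, visual metrics on them, and recurrence of local patterns in the graphs. We prove all the characterizations together (Theorem~\ref{th:main}), and use none of these tools.

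The main observation is that it is enough to bound the dimension of one tile $\til\subset\limg$. When two subtiles of $\til$ meet, an element of the nucleus carries one of the corresponding words to the other \emph{with trivial section}. So the adjacency graph of the subtiles of any level embeds into the graph of the action on the boundary of the tree. Any coloring of the boundary with bounded monochromatic components, however discontinuous, then gives arbitrarily fine covers of $\til$ (Proposition~\ref{pr:tile}).

In the other direction, we treat $\limg$ and its models in the same way, using only that compact sets become small under iteration. A model then gives partitions of the levels directly, with no inverse limit. To build a model, we send a member of a cover to the barycenter of the members \emph{containing} its image, so that the Lebesgue number argument is all that is needed. We use a complex larger than the nerve, which is connected from the start.

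Theorem~\ref{th:one} is the description of the one-dimensional case from~\cite{nek:dimension}. We prove it without contracting maps of Rips complexes. The argument in~\cite{nek:dimension} constructs the virtually free group for a tensor power of the biset. We obtain it for the biset itself, at the cost of one extra lemma.

Three ideas are taken from~\cite{nek:dimension}: coloring words by members of an invariant cover, getting contraction from barycenters with a common vertex, and lifting a graph model to its universal cover. The contraction estimate is Doeblin's argument for Markov chains, and the metric~\eqref{eq:metric} is the usual adapted metric of hyperbolic dynamics. Lemma~\ref{lem:cover} is standard: its first part is a case of a theorem of Alexandroff~\cite[Theorem~1.12.8]{engelking}, and versions of the second are in~\cite{MR,nek:dimension}.

\section{Basic definitions and results}

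\subsection{Self-similar groups}

We follow the notation of~\cite{nek:book,nek:dimension}. Groups are countable. They are not assumed to be faithful or finitely generated unless we say so.

\begin{defi}
A \emph{self-similar group} $(G,\bim)$ consists of a group $G$ and a set $\bim$ with commuting left and right $G$-actions, the right one being free with finitely many orbits.
\end{defi}

Fix a \emph{basis} $\alb\subset\bim$, i.e., a transversal of the right orbits. The tensor power $\bim^{\otimes n}$ is the quotient of $\bim^n$ by the relations $b\cdot g\otimes b'=b\otimes g\cdot b'$, and $\bim^{\otimes 0}=G$. We say that its elements have \emph{length} $n$. Each of them is uniquely written as $v\cdot g$ with $v\in\alb^n$ and $g\in G$. The formula
\[g\cdot v=g(v)\cdot g|_v\]
defines the sections $g|_v$ and an action of $G$ on the tree $\xs$ and on its boundary $\xo$, with $g(vw)=g(v)g|_v(w)$. If $H$ is the kernel of this action, then $(G/H,\bim/H)$ is the \emph{faithful quotient}.

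The group is \emph{self-replicating} if the left action on $\bim$ is transitive. The left action on every $\bim^{\otimes n}$ is then transitive too. The group is \emph{contracting} if there is a finite set containing, for each $g\in G$, all sections $g|_v$ at sufficiently long words $v$. The least such set is the \emph{nucleus} $\nuke$. From now on $(G,\bim)$ is contracting.

\subsection{The limit space and its models}

By a \emph{$G$-space} we mean a locally compact separable metrizable space with a proper co-compact right action of $G$.

For $\alpha=\ldots x_2x_1\cdot g\in\xmo\times G$ and $n\ge0$, put $\alpha[n]=x_n\ldots x_1\cdot g\in\bim^{\otimes n}$. The \emph{limit $G$-space} $\limg$ is the quotient of $\xmo\times G$ by the equivalence relation
\begin{equation}\label{eq:equiv}
\alpha\sim\beta\quad\Longleftrightarrow\quad\beta[n]\in\nuke\cdot\alpha[n]\ \text{ for all }n\ge0.
\end{equation}
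The \emph{limit space} is $\lims=\limg/G$. The \emph{tile} $\til\subset\limg$ is the image of $\xmo\times\{1\}$. It is compact, and its translates cover $\limg$.

We use the following basic facts, see~\cite[Chapter~3]{nek:book} and~\cite{nek:dyngroups}. The space $\limg$ is a $G$-space. Appending $b\in\bim^{\otimes n}$ to a sequence defines a continuous open map $\xi\mapsto\xi\otimes b$ of $\limg$. For each $n$, every point has the form $\xi\otimes b$ with $b$ of length $n$, and for $b,b'$ of equal length
\begin{equation}\label{eq:tensor}
\xi\otimes b=\xi'\otimes b'\quad\Longleftrightarrow\quad \xi=\xi'\cdot g\text{ and }b'=g\cdot b\text{ for some }g\in G.
\end{equation}

\begin{defi}
A \emph{model} is a $G$-space $Y$ with an equivariant map $I:Y\otimes\bim^{\otimes m}\arr Y$ for some $m\ge1$. In other words, we are given continuous maps $I_b:Y\arr Y$, for $b\in\bim^{\otimes m}$, such that
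\begin{equation}\label{eq:model}
I_b(y\cdot g)=I_{g\cdot b}(y),\qquad I_{b\cdot g}(y)=I_b(y)\cdot g.
\end{equation}
They are iterated by the rule $I_{w\otimes b}=I_b\circ I_w$, starting from $I_g(y)=y\cdot g$.

The model is \emph{contracting} if all maps $I_b$, $b\in\bim^{\otimes m}$, are $\mu$-Lipschitz, for some $\mu<1$, in a finite-valued $G$-invariant metric inducing the topology of $Y$. It is \emph{shrinking} if, for every compact $K\subset Y$ and every $G$-invariant open cover of $Y$, each set $I_w(K)$ with $w$ long enough lies in a member of the cover.
\end{defi}

An invariant open cover has a Lebesgue number, by co-compactness, so contracting models are shrinking. We use nothing else about them. In~\cite{nek:dimension} distances may be infinite. This case is covered too if any two points are brought to a finite distance by all long iterates, and Example~\ref{ex:infinite} shows that some such condition is necessary.

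\begin{lemma}\label{lem:shrink}
The space $\limg$ with the maps $\xi\mapsto\xi\otimes b$ is a shrinking model.
\end{lemma}

\begin{proof}
Suppose that the condition fails for a compact set $K$ and an invariant cover $\cW$. By invariance, it fails for a sequence of words $v_j\in\xs$ of growing length. Passing to a subsequence, we may assume that the $v_j$ converge, when read from the right, to some $\alpha\in\xmo\times\{1\}$. Choose $W\in\cW$ containing the class of $\alpha$, and choose $\xi_j\in K$ with $\xi_j\otimes v_j\notin W$.

Finitely many translates of $\til$ cover $K$, so we may assume that all $\xi_j$ lie in one translate $\til\cdot f$. Then $\xi_j\otimes v_j$ is represented by a sequence ending in $f(v_j)\cdot f|_{v_j}$. For large $j$ these sequences lie in the compact set $\xmo\times\nuke$, so we may assume that they converge to some $\beta$. For fixed $n$ and large $j$ we have $v_j=u_j\alpha[n]$ and $\beta[n]=f|_{u_j}\cdot\alpha[n]\in\nuke\cdot\alpha[n]$. Hence $\beta\sim\alpha$, and $\xi_j\otimes v_j\in W$ for large $j$, a contradiction.
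\end{proof}

\subsection{Topological dimension}

We need three classical facts about the covering dimension of separable metrizable spaces, see~\cite{engelking,ostrand}.
\begin{itemize}
\item \emph{Sum theorem.} The dimension of a space that is a countable union of closed subsets is the supremum of their dimensions.
\item A compact metric space has dimension at most $d$ if it has finite closed covers of arbitrarily small mesh in which no point lies in more than $d+1$ members.
\item \emph{Ostrand's theorem.} Every open cover of a compact metrizable space of dimension at most $d$ has a finite closed refinement which is a union of $d+1$ families of pairwise disjoint sets.
\end{itemize}

\begin{defi}
A \emph{packing} in a $G$-space is a $G$-invariant family of pairwise disjoint, non-empty, relatively compact open sets, consisting of finitely many orbits. A \emph{$d$-cover} is a cover $\cU=\cU_0\sqcup\cdots\sqcup\cU_d$ by $d+1$ packings. The members of $\cU_i$ have \emph{color} $i$, and members of different colors are regarded as different. The cover is \emph{separated} if different members of the same color have disjoint closures.
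\end{defi}

Since the action is proper, a compact set meets only finitely many members of a packing, and every member has finite stabilizer.

\begin{lemma}\label{lem:cover}
Let $Y$ be a $G$-space. Then $\dim Y=\dim Y/G$. Every closed invariant set $Z\subset Y$ with $\dim Z/G\le d$ has a separated $d$-cover by open subsets of $Y$.
\end{lemma}

\begin{proof}
Let $\pi:Y\arr Y/G$ be the quotient map. By properness, every point $y$ has a relatively compact open neighborhood $W_y$ that is invariant under the finite stabilizer $G_y$ and is disjoint from $W_y\cdot g$ for $g\notin G_y$.

The points of $W_y$ with stabilizer exactly $G_y$ form a relatively closed, hence $\sigma$-compact, subset of $W_y$ on which $\pi$ is injective. As $G$ has countably many finite subgroups and $Y$ is second countable, countably many such subsets cover $Y$. So $Y$ is a countable union of compact sets, each embedded by $\pi$. The sum theorem gives $\dim Y=\dim Y/G$.

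Apply Ostrand's theorem to the cover of $Z/G$ by the sets $\pi(W_y)$. Enlarge each resulting closed set to an open set $V\subset Y/G$ with $\overline V\subset\pi(W_y)$ for some $y$, keeping the closures disjoint within each family. Replace $V$ by the sets $\pi^{-1}(V)\cap W_y\cdot g$, for $g\in G$. Their closures are equal or disjoint, since the translates of $W_y$ form a disjoint open cover of $\pi^{-1}(\overline V)$.
\end{proof}

A metric space has \emph{asymptotic dimension} at most $d$ if for every $R$ it has a uniformly bounded cover by $d+1$ families such that different members of one family are more than $R$ apart. If $S$ is a finite generating set of $G$, then the \emph{orbital graph} of $w\in\xo$ has the orbit of $w$ as its vertex set, with $u$ joined to $s(u)$ for $s\in S$.

Let $\Gr$ be the groupoid of germs of the action of $G$ on $\xo$. Its \emph{dynamical asymptotic dimension} is at most $d$ if for every compact $C\subset\Gr$ there is an open cover $U_0,\ldots,U_d$ of $\xo$ such that, for each $i$, the elements of $C$ with source and range in $U_i$ lie in a compact subgroupoid. The germs of one element of $G$ form a compact open set. So every compact subset of $\Gr$ consists of germs of finitely many elements.

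\section{Dimension of the limit space}

Let $A\subset G$ be finite. We call a partition $\alb^n=V_0\sqcup\cdots\sqcup V_d$ \emph{$A$-finite} if, for each $i$, the isomorphisms $g:v\xs\arr g(v)\xs$ with $g\in A$ and $v,g(v)\in V_i$ generate a finite groupoid $\cH_i$. Empty parts are allowed.

\begin{theorem}[Nekrashevych]\label{th:main}
For a contracting self-similar group $(G,\bim)$ and an integer $d\ge0$, the following are equivalent.
\begin{enumerate}
\item $\dim\lims\le d$, or equivalently $\dim\limg\le d$.
\item There is a contracting model $I:\Gamma\otimes\bim^{\otimes m}\arr\Gamma$, where $\Gamma$ is a $d$-dimensional simplicial complex and $I$ is piecewise affine.
\item For every finite $A\subset G$, some level $\alb^n$, $n\ge1$, has an $A$-finite partition into $d+1$ parts.
\item Some level $\alb^n$, $n\ge1$, has an $\nuke$-finite partition into $d+1$ parts.
\item The dynamical asymptotic dimension of $\Gr$ is at most $d$.
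\end{enumerate}
For finitely generated $G$ and $d\ge1$, the complex in (2) can be chosen connected. If $G$ is finitely generated and self-replicating, then every orbital graph has asymptotic dimension $\dim\lims$.
\end{theorem}

We go around one cycle: from the dimension to a model, from a model to partitions, and from partitions back to the dimension through the tile.

\subsection{Construction of a contracting model}

\begin{proposition}\label{pr:model}
If $\dim\lims\le d$, then condition (2) holds. The complex can be chosen connected if $G$ is finitely generated and $d\ge1$.
\end{proposition}

\begin{proof}
Let $\cU$ be a separated $d$-cover of $\limg$. Repeating a packing if necessary, we may assume that all colors occur. Choose a compact set $K\supset\til$ meeting a member of each color. Let $\Gamma$ be the complex with vertex set $\cU$ in which a set of vertices is a simplex if their colors are distinct and their closures all meet one translate of $K$. It is a locally finite $d$-dimensional complex, and $G$ acts on it properly and co-compactly.

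If $G$ is generated by a finite set $S$, take $K$ to contain also $y$ and $y\cdot S$, for a point $y$ of some member $U$. The vertices whose closures meet $K$ span a join $\Gamma_K$ of $d+1$ non-empty sets, which is connected for $d\ge1$. The translates of $\Gamma_K$ cover $\Gamma$, and $U\cdot s\in\Gamma_K\cap\Gamma_K\cdot s$ for $s\in S$. So $\Gamma$ is connected in this case.

For $\xi\in\limg$, take the intersection of the members containing $\xi$, and remove from it all closures of members that miss $\xi$. We get an open neighborhood $W_\xi$ of $\xi$. Every member meeting $W_\xi$ has $\xi$ in its closure, so these members form a simplex. Lemma~\ref{lem:shrink}, applied to the invariant cover $\{W_\xi\}$, gives the following.
\begin{itemize}
\item[$(*)$] If $L\subset\limg$ is compact and $b$ is long enough, then $L\otimes b$ lies in a member of $\cU$, and the members meeting $L\otimes b$ form a simplex.
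\end{itemize}
Let $L$ be the union of those closures of members that meet $K$. Choose $m\ge1$ so that $(*)$ holds for $L$ and all $b\in\bim^{\otimes m}$. For such $b$ define
\[I_b(U)=\text{the barycenter of }\{U'\in\cU\;:\;U\otimes b\subset U'\}.\]

The vertices $U$ of a simplex $\sigma$ are subsets of one translate $L\cdot g$, so the sets $U\otimes b$ lie in $L\otimes g\cdot b$. By $(*)$, the points $I_b(U)$ are barycenters of faces of one simplex, and these faces have a common vertex $U_*$. Thus $I_b$ extends affinely to every simplex, and~\eqref{eq:model} holds. Each $I_b(U)$ gives $U_*$ weight at least $1/(d+1)$. With $\lambda=d/(d+1)$, we can therefore write $I_b(U)=(1-\lambda)U_*+\lambda p_U$ for probability vectors $p_U$. In the $\ell^1$-norm of barycentric coordinates we get
\begin{equation}\label{eq:doeblin}
\|I_b(s)-I_b(t)\|=\lambda\Bigl\|\sum_{U\in\sigma}(s_U-t_U)p_U\Bigr\|\le\lambda\|s-t\|\qquad\text{for }s,t\in\sigma.
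\end{equation}

If $\Gamma$ is connected, then $I$ is contracting for the path metric, and we are done. In general, induction shows that $I_w(U)$ is supported on members containing $U\otimes w$. By $(*)$, any two points $s,t\in\Gamma$ are mapped into one simplex by every $I_w$ with $w$ long enough. Hence, for $\lambda<\mu<1$, the series
\begin{equation}\label{eq:metric}
\rho(s,t)=\sum_{k\ge0}\mu^{-k}\max_{w\in\bim^{\otimes mk}}\|I_w(s)-I_w(t)\|
\end{equation}
converges by~\eqref{eq:doeblin}. The maxima exist because the norms depend only on the right orbit of $w$. The metric $\rho$ is invariant by~\eqref{eq:model}. It is at least $\|s-t\|$, and is at most $\|s-t\|/(1-\lambda/\mu)$ on each simplex, so it induces the topology of $\Gamma$. Shifting the index $k$ gives $\rho(I_b(s),I_b(t))\le\mu\rho(s,t)$.
\end{proof}

\subsection{Partitions of the levels}

\begin{proposition}\label{pr:partition}
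If a shrinking model has a $d$-cover, then condition (3) holds.
\end{proposition}

\begin{proof}
Fix a point $y$ of the model and a finite set $A\subset G$. Choose $n\ge1$ so that for each $v\in\alb^n$ the set $I_v(\{y\}\cup y\cdot A)$ lies in a member $U_v$ of the cover. Let $V_i$ be the set of words $v$ for which $U_v$ has color $i$.

Suppose that $g\in A$ and $v,g(v)\in V_i$. The point $I_v(y\cdot g)=I_{g(v)}(y)\cdot g|_v$ belongs to $U_v$ and to $U_{g(v)}\cdot g|_v$. These members have the same color, so they are equal. Therefore $g:v\xs\arr g(v)\xs$ is one of the maps
\[vw\mapsto v'h(w),\qquad\text{where }v,v'\in V_i,\ h\in G,\ U_{v'}\cdot h=U_v.\]
These maps form a groupoid, which is finite because members have finite stabilizers.
\end{proof}

\subsection{Dimension of the tile}

Let $\Omega\subset\xo$ be a set whose points are colored, and let $A\subset G$ be finite. Join $w,g(w)\in\Omega$ by an edge whenever $g\in A$ and the two points have the same color. We call the coloring \emph{$A$-bounded} if the components of this graph have uniformly bounded cardinality.

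\begin{proposition}\label{pr:tile}
Suppose that $\Omega\subset\xo$ contains, for every $k\ge1$, a set of the form $\alb^kw_k$ with $w_k\in\xo$. If $\Omega$ has an $\nuke$-bounded coloring by $d+1$ colors, then $\dim\lims\le d$.
\end{proposition}

\begin{proof}
Let $M$ bound the cardinalities of the components, and fix a metric on $\til$. The compact sets $\til\otimes v$, for $v\in\alb^k$, cover $\til$. Their largest diameter $\epsilon_k$ tends to zero, by uniform continuity of the map $\xmo\arr\til$.

Give $v\in\alb^k$ the color of $vw_k$. Join two words $u,v$ of the same color if $\til\otimes u$ meets $\til\otimes v$. In this case~\eqref{eq:equiv} gives $g\in\nuke$ with $g\cdot u=v$ in $\bim^{\otimes k}$. So $g|_u=1$, and $g(uw_k)=vw_k$. Hence every component of our graph on $\alb^k$ has at most $M$ vertices.

For each component, take the union of the corresponding sets $\til\otimes v$. These unions are closed, have diameter at most $M\epsilon_k$, and are disjoint within each color. Therefore $\dim\til\le d$. The sum theorem, applied to $\limg=\bigcup_g\til\cdot g$, and Lemma~\ref{lem:cover} give $\dim\lims=\dim\limg\le d$.
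\end{proof}

\subsection{The groupoid of germs and the orbital graphs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The two forms of (1) agree by Lemma~\ref{lem:cover}. Proposition~\ref{pr:model} gives (1)$\Rightarrow$(2) and the statement on connectedness. Lemma~\ref{lem:cover} for $Y=\Gamma$ and Proposition~\ref{pr:partition} give (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is trivial.

An $A$-finite partition colors $\xo$ by the clopen sets $U_i=V_i\xo$. This coloring is $A$-bounded, since each component lies in an orbit of some $\cH_i$. So (4)$\Rightarrow$(1) follows from Proposition~\ref{pr:tile} with $\Omega=\xo$. Moreover, the germs of the elements of $\cH_i$ form a compact subgroupoid, which contains every germ of an element of $A$ with source and range in $U_i$. This gives (3)$\Rightarrow$(5).

Assume (5), and apply it to the set of germs of the elements of $\nuke$. Color $w\in\xo$ by the least $i$ with $w\in U_i$. The $d+1$ compact subgroupoids consist of germs of a finite set $F\subset G$ with $1\in F$, and the component of $w$ lies in $F(w)$. So the coloring is $\nuke$-bounded, and (1) follows from Proposition~\ref{pr:tile}.

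Now let $G$ be finitely generated, and let $\Omega$ be the orbit of $w\in\xo$ with the metric of the orbital graph. Assume (3), and take for $A$ the ball of radius $R$ in $G$. The components of the resulting coloring of $\Omega$ have bounded diameter, and those of one color are more than $R$ apart. So $\Omega$ has asymptotic dimension at most $d$.

Conversely, suppose that $\Omega$ has asymptotic dimension at most $d$. Take $R$ at least the length of every element of $\nuke$, and color each point by a family that covers it. Each $\nuke$-component lies in one member of the cover. The graph has bounded degree, so the coloring is $\nuke$-bounded. Write $w=uw_k$ with $u\in\alb^k$. If $G$ is self-replicating, then for each $v\in\alb^k$ there is $g$ with $g\cdot u=v$, so that $g(w)=vw_k$. Hence $\Omega\supset\alb^kw_k$, and Proposition~\ref{pr:tile} gives (1).
\end{proof}

\section{Limit spaces of dimension one}

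We use the theorem that a group is finitely generated and virtually free if and only if it acts properly and co-compactly on a locally finite tree~\cite{KPS,serre}.

\begin{theorem}\label{th:one}
Let $(G,\bim)$ be a finitely generated faithful contracting group. Then $\dim\lims\le1$ if and only if $(G,\bim)$ is the faithful quotient of a contracting virtually free group. The dimension is zero if and only if $G$ is finite.
\end{theorem}

For the last statement, apply condition (3) of Theorem~\ref{th:main} with $d=0$ to a generating set $A$. The groupoid $\cH_0$ consists of the restrictions of all elements of $G$ to the subtrees of level $n$, so it is finite exactly when $G$ is. The rest follows from Propositions~\ref{pr:tree} and~\ref{pr:lift} and Lemma~\ref{lem:stable}.

\subsection{From trees to covers}

\begin{proposition}\label{pr:tree}
Condition (3) of Theorem~\ref{th:main} holds with $d=1$ for every contracting virtually free group, and hence for its faithful quotient.
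\end{proposition}

\begin{proof}
Denote the virtually free group by $G$, and let $A\subset G$ be finite. The elements of $A$ have finitely many sections, and these generate a contracting virtually free self-similar subgroup. So we may assume that $G$ is finitely generated, and let it act properly and co-compactly on a locally finite tree $T$.

Fix $t\in T$ and a compactly supported continuous function $\phi\ge0$ on $\limg$ that is positive on $\til$. For $\xi\in\limg$ consider the function
\[y\mapsto\sum_{g\in G}\phi(\xi\cdot g^{-1})\dist(y,t\cdot g)^2\]
on $T$. Locally in $\xi$ only finitely many terms are non-zero, and they never all vanish. The function is strictly convex, so it has a unique minimum point $h(\xi)$. This is the usual barycenter, see~\cite{sturm}. It lies in the finite subtree spanned by the points involved, so uniqueness implies that $h$ is continuous. The map $h:\limg\arr T$ is equivariant, hence proper.

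By Lemma~\ref{lem:cover}, the tree has a $1$-cover. The non-empty preimages of its members form a $1$-cover of $\limg$. Apply Lemma~\ref{lem:shrink} and Proposition~\ref{pr:partition}. The condition obtained depends only on the action on $\xs$, so it passes to the faithful quotient.
\end{proof}

\subsection{From covers to trees}

Call a $1$-cover $\cU$ of $\limg$ \emph{stable} if $U\otimes b$ lies in a member of $\cU$ for all $U\in\cU$ and $b\in\bim$. In this case let $\tau_b(U)$ be such a member, of color $0$ if there is a choice. The maps $\tau_b$ satisfy~\eqref{eq:model}, and their iterates satisfy $U\otimes w\subset\tau_w(U)$.

\begin{proposition}\label{pr:lift}
If $G$ is finitely generated and faithful, and $\limg$ has a stable $1$-cover, then $(G,\bim)$ is the faithful quotient of a contracting virtually free group.
\end{proposition}

\begin{proof}
The nerve $\Gamma_0$ of the cover is a bipartite graph, and the maps $\tau_b$ are simplicial on it. Let $F$ be a finite set of vertices. For long $w$, Lemma~\ref{lem:shrink} puts all sets $U\otimes w$, $U\in F$, in one member, which then meets every $\tau_w(U)$. So $\tau_w(F)$ lies in the star of a vertex. Stars in $\Gamma_0$ span trees of diameter at most $2$.

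We first make the graph connected. Since $G$ is finitely generated, there is a finite set $E$ of pairs of vertices such that joining all their translates connects $\Gamma_0$. Choose $k\ge1$ so that $\tau_w$ maps each of these pairs into a star for every $w$ of length $k$. For $e=(U,V)\in E$ and $w$ of length $0,\ldots,k-1$, attach a new edge $(e,w)$ from $\tau_w(U)$ to $\tau_w(V)$. For $w\in\alb^k$, let $(e,w)$ denote a path in $\Gamma_0$ between these vertices, and let $(e,w\cdot g)$ be its translate by $g$. Put
\[(e,w)\cdot g=(e,w\cdot g),\qquad\tau_b(e,w)=(e,w\otimes b)\]
on the new edges. We get a model on a connected locally finite graph $\Gamma$, and iterates of length $k$ map $\Gamma$ into $\Gamma_0$. There are finitely many orbits of paths of length at most $4$. So there is $n$ such that every $\tau_w$ with $w$ of length $n$ maps every such path into a star of $\Gamma_0$.

Let $T$ be the universal cover of $\Gamma$. Let $\wt G$ be the group of pairs consisting of an element of $G$ and a lift of its action to $T$. It is an extension of $G$ by the deck group $\pi_1(\Gamma)$. It acts on $T$ co-compactly with finite stabilizers, so it is virtually free. Let $\wt\bim$ be the set of pairs consisting of $b\in\bim$ and a lift of $\tau_b$ to $T$. By~\eqref{eq:model}, it is a $\wt G$-biset under composition of maps. The deck group acts simply transitively on the lifts of each $\tau_b$. Hence the right action is free, a choice of lifts $\wt\tau_x$ for $x\in\alb$ is a basis, and $\wt G$ acts on $\xs$ through $G$. The faithful quotient of $(\wt G,\wt\bim)$ is thus $(G,\bim)$.

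For $v\in\alb^n$, the composition $\wt\tau_v$ is a lift of $\tau_v$. Cutting a geodesic into pieces of length at most $4$, we get
\[\dist(\wt\tau_v(s),\wt\tau_v(t))\le\tfrac12\dist(s,t)+2\]
for all vertices $s,t$ of $T$. Fix $t$, and put $\ell(g)=\dist(t,t\cdot g)$ and $R=\max_{v\in\alb^n}\dist(t,\wt\tau_v(t))$. The identity $\wt\tau_v(t\cdot g)=\wt\tau_{g(v)}(t)\cdot g|_v$ gives
\[\ell(g|_v)\le\tfrac12\ell(g)+2R+2\qquad\text{for }g\in\wt G,\ v\in\alb^n.\]
So the sections of any $g$ on deep levels divisible by $n$ lie in the finite set $\{\ell\le4R+5\}$. The sections of this set on the levels $0,\ldots,n-1$ form a finite set containing all deep sections of $g$. Thus $\wt G$ is contracting.
\end{proof}

By Lemma~\ref{lem:shrink}, every $1$-cover is stable for some power $\bim^{\otimes m}$. So Theorem~\ref{th:one} is already proved up to replacing $\bim$ by a power. The only purpose of the next subsection is to remove the power.

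\subsection{Existence of stable covers}

Let $\cV$ be a packing in $\limg$. By~\eqref{eq:tensor}, the sets $V\otimes b$ with $V\in\cV$ and $b\in\bim^{\otimes j}$ form a packing $\cV\otimes\bim^{\otimes j}$. If $C$ is the set not covered by $\cV$, then $C\otimes\bim^{\otimes j}$ is the set not covered by $\cV\otimes\bim^{\otimes j}$. Denote by $\cV^{(n)}$ the packing of all non-empty intersections $V_0\cap\cdots\cap V_{n-1}$ with $V_j\in\cV\otimes\bim^{\otimes j}$. The definition gives the following.
\begin{itemize}
\item[$(**)$] Let $W\in\cV^{(n)}$ and $b\in\bim$. Then $W\otimes b$ lies in a member of $\cV\otimes\bim^{\otimes n}$. If it also lies in a member of $\cV$, then it lies in a member of $\cV^{(n)}$.
\end{itemize}

\begin{lemma}\label{lem:stable}
If $\dim\lims\le1$, then $\limg$ has a stable $1$-cover.
\end{lemma}

\begin{proof}
Take a separated $1$-cover $\cU$, and choose $m$ so that it is stable for $\bim^{\otimes m}$. Then $\tau_w$ is defined for all $w$ of length divisible by $m$. For $V\in\cU$, let $V^\circ$ be $V$ minus the closures of all other members. Define open sets
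\[U^*=\bigcup\{V^\circ\otimes w\;:\;\tau_w(V)=U\}\subset U.\]
They are pairwise disjoint. Indeed, suppose that $\xi\otimes w=\xi_1\otimes w_1$, where $\xi\in V^\circ$, $\xi_1\in V_1^\circ$, and $w_1$ is at least as long as $w$. By~\eqref{eq:tensor}, we can write $w_1=u\otimes w$ with $\xi=\xi_1\otimes u$. Then $\xi\in\tau_u(V_1)$. Since $V$ is the only member containing $\xi$, we get $\tau_u(V_1)=V$, and so $\tau_{w_1}(V_1)=\tau_w(V)$. Thus the non-empty sets $U^*$ form a packing $\cO$. We also have $U^*\otimes b\subset\tau_b(U)^*$ for $b\in\bim^{\otimes m}$.

Let $C$ be the set not covered by $\cO$, and let $D$ be the union of the closures of the members of $\cU_0$. Every point outside $D$ lies in some $V^\circ$, so
\[C\otimes\bim^{\otimes j}\subset D\otimes\bim^{\otimes(mk+j)}\qquad\text{for all }j,k\ge0.\]
By~\eqref{eq:tensor}, the sets $\overline U\otimes w$ with $U\in\cU_0$ and $w$ of a given length are equal or disjoint. Their images in $\lims$ form a finite disjoint family of closed sets, whose mesh tends to zero by Lemma~\ref{lem:shrink}. So each $(C\otimes\bim^{\otimes j})/G$ has dimension at most $0$. By the sum theorem, the same is true of $Z/G$, where
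\[Z=\bigcup_{j=0}^{m-1}C\otimes\bim^{\otimes j}\]
is the set not covered by $\cO^{(m)}$. Lemma~\ref{lem:cover} gives a packing $\cP$ covering $Z$.

Every member of $\cO\otimes\bim^{\otimes m}$ lies in a member of $\cO$. By $(**)$, for $W\in\cO^{(m)}$ and $b\in\bim$, the set $W\otimes b$ lies in a member of $\cO^{(m)}$. In particular, the maps $\xi\mapsto\xi\otimes b$ preserve the complement of $Z$. Hence $Z\subset Z\otimes\bim^{\otimes j}$ for every $j$, and $\cP^{(n)}$ covers $Z$ for every $n$.

By Lemma~\ref{lem:shrink}, we can choose $n\ge1$ so that every member of $\cP\otimes\bim^{\otimes n}$ lies in a member of the cover $\cO^{(m)}\sqcup\cP$. By $(**)$, for $W\in\cP^{(n)}$ and $b\in\bim$, the set $W\otimes b$ lies in a member of $\cO^{(m)}$ or of $\cP^{(n)}$. So $\cO^{(m)}\sqcup\cP^{(n)}$ is a stable $1$-cover.
\end{proof}

\section{Examples}

\begin{example}
For the binary adding machine, $\limg=\R$ with $G=\Z$ acting by translations, and the elements of $\bim$ act by $\xi\mapsto(\xi+k)/2$, $k\in\Z$. The intervals $(k,k+1)$ and $(k-\frac14,k+\frac14)$ form a stable $1$-cover. Its nerve is a line, and Proposition~\ref{pr:lift} returns $\Z$ itself.
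\end{example}

\begin{example}\label{ex:infinite}
Take $Y=G$ with $I_x(g)=g|_x$, and put different points at infinite distance. The contraction inequality holds vacuously and $\dim Y=0$, whatever $\dim\lims$ is. So infinite distances cannot be allowed without restriction in condition (2) of Theorem~\ref{th:main}.
\end{example}

\begin{example}
Let $\Z$ fix both letters of a binary alphabet, with trivial sections. This is a contracting free group. Its faithful quotient is trivial, and the limit space is a Cantor set. So finite groups must be excluded in order to conclude from Theorem~\ref{th:one} that the dimension is exactly one.
\end{example}

\end{document}
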